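\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}\newcommand{\fg}{\mathfrak g}\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\CL}{\mathcal L}\newcommand{\CE}{\mathcal E}\newcommand{\CS}{\mathcal S}
\newcommand{\U}{\mathcal U}\newcommand{\bk}{\mathbf k}\newcommand{\x}{\mathsf x}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\trdeg}{trdeg}\DeclareMathOperator{\Var}{Var}
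\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Integrable restricted modules]{Irreducible integrable restricted modules for the cores of extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible integrable restricted modules for the universal core of an arbitrary extended affine Lie algebra. No grading or finiteness condition is imposed on the modules, and the type and nullity are arbitrary. First, for multiloop algebras we show that these modules are the tensor products of evaluation modules at formal loops. Second, for $\wh{\fsl_N}$ over an irrational quantum torus we show that they are tensor products of highest weight modules with rational slopes. Third, we deduce the complete list of irreducible equivariant quasi $L_{\wh{\fsl_\infty}}(\ell,0)$-modules. The $\N$-graded ones, classified by Chen, Li, Tan and Wang, are those with all slopes zero. Fourth, we extend their Howe duality and tensor product rule to all slopes and all irrational quantum tori.
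\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to determine all irreducible integrable restricted modules for the cores of extended affine Lie algebras (EALAs). For an affine Kac--Moody algebra such a module is automatically a highest weight module (see \cite{DLM}). We find what replaces this statement in higher nullity.

Our starting point is the work \cite{CLTW} of Chen, Li, Tan and Wang on $\wh{\fsl_N}(\C_q)$, where $\C_q$ is an irrational quantum $2$-torus. They identified its integrable restricted modules of level $\ell$ with the equivariant quasi modules for the vertex algebra $L_{\wh{\fsl_\infty}}(\ell,0)$. They then classified the irreducible \emph{$\N$-graded} ones and realized them through a Howe duality. The correspondence with vertex algebras was later extended to the other EALAs of nullity $2$ in \cite{CTY}, and further dual pairs were found in \cite{CHT}. The other classifications known to us, such as \cite{ER,CT,P,RB}, assume a grading together with a finiteness condition.

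The grading is a real restriction. Let $\fg$ be the universal central extension of the centreless core of an EALA of positive nullity. In Section 2 we attach to $\fg$ a set of \emph{points}. Each point $\x$ comes with a Kac--Moody algebra $\fg^\x$, of affine type or equal to $\fsl_\infty$, and each dominant integral weight $\Lambda$ of $\fg^\x$ gives an evaluation $\fg$-module $L_\x(\Lambda)$.

\begin{thm}\label{main}
The irreducible integrable restricted $\fg$-modules are, up to isomorphism, exactly the modules
\begin{equation}\label{tensor}
L_{\x_1}(\Lambda^1)\ot\cdots\ot L_{\x_g}(\Lambda^g)\qquad(g\ge0),
\end{equation}
where the $\x_j$ are distinct points and the $\Lambda^j$ are nonzero dominant integral weights. The module determines the set $\{(\x_j,\Lambda^j)\}$.
\end{thm}

Every core is a central quotient of its $\fg$, so the theorem covers all cores. For $\wh{\fsl_N}(\C_q)$ the set of points is $\Q\times(\C^\times/q^\Z)$, and we call the first coordinate the slope. The modules in \cite[Theorem 4.10]{CLTW} are those with all slopes $0$.

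Several ingredients come from earlier work. Modules with a single nonzero slope are $\mathrm{SL}_2(\Z)$-twists of the usual ones; for $\fgl_1(\C_q)$ they were studied by Bershtein and Gonin \cite{BG}. Li \cite{L2} classified certain modules for affine Lie algebras by splitting the action into two commuting actions, and \cite{GTW} applies this to toroidal algebras. We use the same principle in Section 6. We also rely on Garland's identities \cite{G}, and on the argument behind Thurston's theorem on integral norms (see \cite{dlS}). The main difficulty is that neither the slopes nor the polynomial relations needed for a splitting are given to us. Both must be derived from integrability and irreducibility.

Here is the plan. Section 2 constructs the modules \eqref{tensor} and proves that they are irreducible and pairwise non-isomorphic. Section 3 proves that there are no others in the multiloop case. Sections 4--6 treat irrational quantum tori: we find a rational slope in Section 4, find an eigenvector for that slope in Section 5, and split off a tensor factor in Section 6. Section 7 contains the applications.

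The ground field is $\C$, and $\N=\{0,1,2,\dots\}$.

\section{Lie tori and evaluation modules}
This section fixes the setting and proves the constructive half of Theorem \ref{main}.

\subsection{The Lie algebra $\fg$}
Let $\Gamma=\Z^{n+1}$ and let $\CL$ be a centreless Lie $\Gamma$-torus, that is, the centreless core of an EALA of nullity $n+1$. Its universal central extension $\fg=\bigoplus_{\gamma\in\Gamma}\fg_\gamma$ is also graded by a finite root system. A \emph{real root vector} is a nonzero bihomogeneous element of nonzero root degree. These vectors are ad-nilpotent, belong to $\fsl_2$-triples, and generate $\fg$. Every projective representation of $\CL$ lifts uniquely to a representation of $\fg$. By \cite{N1,ABFP}, one of the following holds.

\smallskip
(M) $\CL$ is a multiloop algebra. Its centroid $Z$ is the group algebra of a finite index subgroup of $\Gamma$, and $\CL$ is free of finite rank over $Z$. Over a finite free extension $Z'$ of $Z$ it becomes $\mathfrak s\ot Z'$, with $\mathfrak s$ finite-dimensional and simple.

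(Q) $\CL=\fsl_N(A)$, where $N\ge2$ and $A=\bigoplus_{\gamma}\C t^\gamma$ is an irrational quantum torus.
\smallskip

A \emph{monomial} is a nonzero homogeneous element. A quantum torus is \emph{rational} if its monomials commute up to roots of unity. In case (Q) we have (see \cite{BGK,N1,N2})
\[
[Xa,Yb]=XYab-YXba+\operatorname{tr}(XY)\,ab\,\bk_{\deg a}
\]
for complex matrices $X,Y$ and monomials $a,b$. The central symbol $z\bk_\beta$ is linear in $z$ and additive in $\beta$. For a monomial $z$, it vanishes if $z$ is not central in $A$ or if $\beta=\deg z$. We have $\fg_\gamma=\fgl_Nt^\gamma$ if $t^\gamma$ is not central, and $\fg_\gamma=\fsl_Nt^\gamma+\sum_\beta\C t^\gamma\bk_\beta$ otherwise.

Fix $0\neq\epsilon\in\Gamma$; in \cite{CLTW} it is the degree of $t_0$. A $\fg$-module $W$ is \emph{restricted} if for all $w\in W$ and $\gamma\in\Gamma$ we have $\fg_{\gamma+m\epsilon}w=0$ for $m\gg0$. It is \emph{integrable} if real root vectors act locally nilpotently. Irreducible modules have countable dimension, so their endomorphisms are scalars. We recall from \cite{DLM} that an integrable restricted $\wh{\fsl_2}$-module of level $d$ has $d\in\N$ and satisfies $e(x)^{d+1}=0$.

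\begin{lem}\label{engel}
\textup{(a)} Let $\fm$ be a finite-dimensional Lie algebra of operators, generated by locally nilpotent, ad-nilpotent elements $x_i$. Then $\fm$ acts locally finitely. If $\fm$ is solvable or perfect, its radical consists of locally nilpotent operators.

\textup{(b)} Let $x_1,\dots,x_k$ be locally nilpotent operators, and suppose that all sufficiently long brackets in them kill a vector $w\ne0$. Then the $x_i$ have a nonzero common kernel.

\textup{(c)} An operator $T$ is locally nilpotent if for each $v$ there is a locally nilpotent $T'$ with $[T,T']=0$ and $Tv=T'v$.
\end{lem}
\begin{proof}
(a) The span of the locally nilpotent elements is stable under all $\exp(c\ad x_i)$, so it is $\fm$. The PBW theorem gives local finiteness. The rest follows from Lie's theorem and from the fact that the radical of a perfect Lie algebra acts nilpotently on finite-dimensional modules. For (b), the $x_i$ generate a finite-dimensional nilpotent Lie algebra on the module generated by $w$; apply (a) and Engel's theorem. In (c) we have $T^mv=T'^mv$.
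\end{proof}

\subsection{Points in case (M)}\label{ptM}
Choose a monomial $t\in Z$ whose degree is a positive multiple of $\epsilon$. Put
\[
\K=\C((t)),\qquad \wh Z=\K\ot_{\C[t^{\pm1}]}Z,\qquad \wh\CL=\wh Z\ot_Z\CL .
\]
A \emph{point} is a maximal ideal $\x$ of $\wh Z$. The field $\wh Z/\x$ is finite over $\K$, so it has the form $\C((s))$. The Lie algebra $\wh\CL/\x\wh\CL$ is a form of $\mathfrak s$ over this field, hence quasi-split by Steinberg's theorem \cite{S}. It is therefore the completed loop algebra of a derived affine Kac--Moody algebra $\fg^\x$, possibly twisted. By conjugacy of maximal split tori, we fix this identification so that the coroots of $\CL$ go into the standard Cartan subalgebra.

An integrable highest weight $\fg^\x$-module $L(\Lambda)$ is a projective representation of $\wh\CL/\x\wh\CL$. This gives a $\fg$-module $L_\x(\Lambda)$.

This module is restricted. Indeed, real root vectors of degree $\gamma+m\epsilon$ tend to $0$ in $\wh\CL/\x\wh\CL$. The rest of $\fg_{\gamma+m\epsilon}$ is spanned by brackets $[zx,z^{-1}t^jx']$, where $z\in Z$ is a monomial, $x,x'$ lie in a finite set, and $j\to\infty$ with $m$. The loop part of such a bracket is $t^j[x,x']$. Its central part is proportional to the residue of $t^j((dx,x')+(x,x')dz/z)$, which vanishes for large $j$ uniformly in $z$.

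It is also integrable. The image $x$ of a real root vector lies in the nilpotent subalgebra on which its coroot has positive eigenvalues. Given $w$, write $x=x_0+x_1$ with $x_0\in\fg^\x$ in that subalgebra and $x_1$ so small that every bracket in $x_0,x_1$ involving $x_1$ kills $w$. Then $x^mw=x_0^mw$, which vanishes for large $m$ by Lemma \ref{engel}(a).

\subsection{Points in case (Q)}\label{ptQ}
Let $\mu:\Gamma\to\Z$ be a surjective homomorphism with $\mu(\epsilon)>0$. Let $B\subset A$ be the subtorus with degrees in $\ker\mu$. Choose a monomial $s$ with $\mu(\deg s)=1$, and put $\sigma(b)=s^{-1}bs$. For $p=i+kN$ and $p'=i'+k'N$ with $1\le i,i'\le N$, and for $b\in B$, put
\[
\CE_{p,p'}(b)=E_{ii'}s^{-k}bs^{k'},\qquad e_p(b)=\CE_{p,p+1}(b),\qquad f_p(b)=\CE_{p+1,p}(b).
\]
These matrices satisfy
\begin{equation}\label{mult}
\CE_{p+N,p'+N}(b)=\CE_{p,p'}(\sigma b),\qquad \CE_{p,p'}(b)\CE_{p',p''}(b')=\CE_{p,p''}(bb'),
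\end{equation}
and $\CE_{p,p'}(b)\CE_{r,r'}(b')=0$ unless $r\equiv p'\pmod N$.

Suppose that $B$ is rational, and let $Z$ denote its centre. Since $A$ is irrational, $\sigma$ multiplies some monomial of $Z$ by a number of infinite order. Hence $\sigma^\Z$ acts freely on the maximal ideals of $Z$, and the centre of $A$ lies in $B$. In particular $\CE_{p,p'}(b)\in\fg$ for $p\ne p'$.

A \emph{point} $\x$ consists of such a $\mu$, with $B$ rational, and a $\sigma$-orbit of maximal ideals of $Z$. We call $\mu$ its \emph{slope}. Fix an ideal $\fm$ in the orbit and an isomorphism $\pi:B/\fm B\to M_D(\C)$. Write $\fg^\x=\fsl_\infty$ in $D\times D$ blocks $\mathsf E_{p,p'}(\cdot)$, with $p,p'\in\Z$. Then
\begin{equation}\label{eval}
\CE_{p,p'}(b)\longmapsto\sum_{k\in\Z}\mathsf E_{p+kN,p'+kN}(\pi(\sigma^{-k}b))
\end{equation}
is a homomorphism from $M_N(A)$ to banded matrices.

By a dominant integral weight of $\fsl_\infty$ we mean a finite sum $\Lambda$ of fundamental weights $\Lambda_i$, $i\in\Z$. Let $|\Lambda|$ be the number of summands. Banded matrices act projectively on $L(\Lambda)$ (see \cite{K}), so we obtain a $\fg$-module $L_\x(\Lambda)$. As $\fg$ is perfect, the action respects the grading by $p'-p$. Thus \eqref{eval} gives the action for $p\ne p'$, and the sum is finite on each vector.

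The grading is bounded above and $\mu(\epsilon)>0$, so the module is restricted. For $p\not\equiv p'$ the terms of \eqref{eval} are commuting nilpotent operators, so it is integrable. Evaluating the cocycle on $[E_{12}t^\gamma,E_{21}(t^\gamma)^{-1}]-[E_{12},E_{21}]$ gives
\begin{equation}\label{level}
\bk_\gamma=D\,|\Lambda|\,\mu(\gamma)\quad\text{on }L_\x(\Lambda).
\end{equation}

\subsection{Tensor products of evaluation modules}
\begin{prp}\label{irred}
The modules \eqref{tensor} are irreducible, integrable and restricted. Different sets $\{(\x_j,\Lambda^j)\}$ give non-isomorphic modules.
\end{prp}
\begin{proof}
Fix distinct points $\x_1,\dots,\x_g$. Let $V$ be a direct sum of two tensor products at these points, with zero weights allowed. It suffices to show that every $\fg$-submodule $V'\subset V$ is stable under each $\fg^{\x_j}$.

In case (M), $\CL$ is dense in $\bigoplus_j\wh\CL/\x_j\wh\CL$. So on any given vector, a bracket of two elements of $\fg^{\x_j}$ agrees with a bracket of two elements of $\fg$. Since $\fg^{\x_j}$ is perfect, we are done.

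In case (Q), choose $\gamma\in\Gamma$ on which the distinct forms $\mu/\mu(\epsilon)$ that occur take distinct values. Let $\mu$ give the least value. After subtracting a rational multiple of $\epsilon$ and scaling, $\gamma$ is the degree of a monomial $y$ in the ring $Z$ attached to $\mu$, and all other slopes are positive on $\gamma$. For $v\in V'$, $z\in Z$ and $m\gg0$, only the factors of slope $\mu$ contribute to $\CE_{p,p'}(bzy^m)v$. Their contribution is a finite sum indexed by distinct maximal ideals of $Z$, and a suitable $z$ isolates any one term. So $V'$ is stable under the $\fg^{\x_j}$ of slope $\mu$. It is then stable under the action of $\fg$ on those factors alone, and hence under its action on the remaining factors. Now induct on the number of slopes.
\end{proof}

\section{Classification in the multiloop case}
Throughout this section we are in case (M), and $W$ is an irreducible integrable restricted $\fg$-module. We show that the action factors through finitely many points.

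A graded section $\CL\to\fg$ and restrictedness give a projective representation $\rho$ of $\wh\CL$ on $W$. The associative algebra generated by $\ad\wh\CL$ is $\End_{\wh Z}\wh\CL$, as one checks after base change to $Z'$. So every ideal of $\wh\CL$ comes from an ideal of $\wh Z$. In particular, the elements acting by scalars form an ideal $J\wh\CL$.

Fix an $\fsl_2$-triple $e,h,f$ with $e,f$ real root vectors. For $a\in\wh Z$ put $e_a(x)=\sum_m\rho(t^mae)x^{-m-1}$. These fields commute, and $e_1(x)^{d+1}=0$ for some $d\in\N$. Applying the derivations $\ad\rho(ah)$, and inducting on the number of $a_i\neq1$, we get
\begin{equation}\label{nil}
e_{a_0}(x)\cdots e_{a_d}(x)=0\qquad(a_i\in\wh Z).
\end{equation}

\begin{lem}\label{CH}
The algebra $\wh Z/J$ is finite-dimensional over $\K$.
\end{lem}
\begin{proof}
The universal central extension of $\fsl_2\ot Z$ has centre $\Omega^1_Z/dZ$ \cite{Ka}. So $[ae,bf]=[abe,f]+\chi(b\,da)$ on $W$ for some linear form $\chi$. For $a\in Z$, define $f_a(x)$ in the same way as $e_a(x)$. Put $h_a(x)=[e_a(x),f]$ and $T_a(x)=\sum_m\chi(t^ma\,dt)x^{-m-1}\in\C((x))$.

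These fields and the scalar series are mutually local, so they generate a vertex algebra \cite{L1}. In it,
\[
[f_{b(1)},e_{a(-1)}]=-h_{ab(0)}+T_{ab},\qquad [h_{b(0)},e_{a(-1)}]=2e_{ab(-1)}.
\]
Therefore
\[
f_{b(1)}(e_{a_1}\cdots e_{a_k})=\sum_iT_{a_ib}\prod_{l\ne i}e_{a_l}-2\sum_{i<j}e_{a_ia_jb}\prod_{l\ne i,j}e_{a_l}.
\]
Apply this $d$ times to $e_1^{d+1}=0$. We get $\sum_{j\le d}\kappa_j(x)e_{b^j}(x)=0$, where $\kappa_j\in\C((x))$ and $\kappa_d=(-1)^dd!(d+1)!$. Since $\kappa(x)e_a(x)=e_{\kappa(t)a}(x)$, it follows that $\sum_j\kappa_j(t)b^j\in J$. Thus each of the finitely many generators of $\wh Z/J$ is algebraic over $\K$.
\end{proof}

\begin{lem}\label{reduced}
The algebra $\wh Z/J$ is reduced.
\end{lem}
\begin{proof}
Let $\fa\supset J$ be an ideal with $\fa^2\subset J$. Commutators in $\rho(\fa\wh\CL)+\C$ are scalars. For $a\in\fa$ and $y\in\fa\wh\CL$, apply $(\ad\rho(y))^{d+1}$ to $e_a(x)^{d+1}=0$. This shows that the scalar series $[\rho(y),e_a(x)]$ is zero. As $\fa e$ generates the ideal $\fa\wh\CL$, the Lie algebra $\rho(\fa\wh\CL)+\C$ is abelian.

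Its locally nilpotent elements form a subspace $\fj$. This subspace is normalized by exponentials of real root vectors, hence by $\fg$. It contains $\rho(\fa e)$ by Lemma \ref{engel}(c). So $\fj\cong\fa\wh\CL/J\wh\CL$ is a finite-dimensional $\K$-space on which $\fg$ acts $\K$-linearly.

Suppose $\fj\ne0$, and take $0\ne w\in W$. Then $w=\varphi w$ for some $\varphi\in\fj\,\U(\fg)$. A sufficiently small $\C[[t]]$-lattice $\fj_0\subset\fj$ acts on $w$ by scalars, hence by zero. Moving the factors from $\fj$ to the right, we write $\varphi^kw$ as a sum of terms
\[
\varphi'x_1\cdots x_kw,\qquad \varphi'\in\U(\fg),\quad x_i\in t^{-m_i}\fj_0,\quad m_i\ge0,\quad\textstyle\sum_i m_i\le Ck,
\]
where the integer $C$ does not depend on $k$. At least $k/2$ of the $x_i$ lie in $t^{-2C}\fj_0$. The space $t^{-2C}\fj_0/\fj_0$ is finite-dimensional over $\C$, and $\fj$ consists of commuting locally nilpotent operators. Hence $\varphi^kw=0$ for large $k$, a contradiction. So $\fa=J$.
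\end{proof}

\begin{thm}\label{thmM}
In case \textup{(M)}, $W$ is isomorphic to a module \eqref{tensor}.
\end{thm}
\begin{proof}
By Lemmas \ref{CH} and \ref{reduced}, $W$ is a projective representation of $\bigoplus_j\wh\CL/\x_j\wh\CL$ for finitely many points. It lifts to a representation of $\bigoplus_j\fg^{\x_j}$. Elements of high degree preserve the line of a given vector, so their brackets kill it. Thus the lift is restricted, and its continuous extension agrees with $\rho$ up to scalars.

The elements $ae'$, with $a\in\wh Z$ and $e'$ a real root vector of $\fg$, act locally nilpotently by Lemma \ref{engel}(c). They span the nilpotent subalgebras on which $\ad h$ is positive or negative. By Lemma \ref{engel}(a), the root vectors of $\fg^{\x_j}$ for real roots $\alpha$ with $\alpha(h)\ne0$ act locally nilpotently. If $\beta$ is real and $\beta(h)=0$, irreducibility of the root system gives such an $\alpha$ with $\beta(\alpha^\vee)\ne0$. Then $(s_\alpha\beta)(h)\ne0$ and $s_\alpha$ lifts to $W$. So the root vector for $\beta$ acts locally nilpotently too.

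Lemma \ref{engel}(b), applied to the Chevalley generators, gives a highest weight vector. It generates a module $\bigotimes_jL(\Lambda^j)$ (see \cite{K}). This is a $\fg$-submodule, so it equals $W$.
\end{proof}

\section{Slopes of integrable restricted modules}
In Sections 4--6 we are in case (Q), and $W$ is a nontrivial irreducible integrable restricted $\fg$-module. Its \emph{level} $\ell\in\N$ is the scalar by which $\bk_\epsilon$ acts. The goal of this section is to extract a slope from $W$.

\subsection{The function $\nu$}
\begin{lem}\label{nu}
There is a concave, positively homogeneous function $\nu:\Gamma_\R\to\R$ with $\nu(\gamma+c\epsilon)=\nu(\gamma)+c$ such that the following hold for every nonzero $w\in W$.

\textup{(a)} If $C$ is a closed convex cone with $\nu>0$ on $C\setminus\{0\}$, then $\fg_\gamma w=0$ for all but finitely many $\gamma\in C\cap\Gamma$.

\textup{(b)} $\nu$ is bounded below on the degrees of the real root vectors that kill $w$.
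\end{lem}
\begin{proof}
Let $\Delta$ consist of $0$ and the standard basis vectors of $\Gamma$ with both signs. The bracket formula gives two facts.
\begin{itemize}
\item[(i)] $E_{ij}t^{\gamma+\delta}\in[E_{ij}t^\gamma,\fg_\delta]$ for $i\ne j$.
\item[(ii)] The part of $\fg_{\gamma+\delta}$ of root degree zero is spanned by the elements $[E_{ij}t^{\gamma+\beta},E_{ji}t^{\delta-\beta}]$ with $i\ne j$ and $\beta\in\Delta$.
\end{itemize}
For (ii), if $t^{\gamma+\delta}$ is not central, the ratio of the coefficients of $E_{ii}$ and $E_{jj}$ varies with $\beta$. If it is central, varying $\beta$ produces all the central symbols.

Hence $\Sigma=\{\gamma\mid\fg_{\gamma+\beta}w=0\text{ for all }\beta\in\Delta+\Delta\}$ is a semigroup. It contains $\delta+m\epsilon$ for each $\delta$ and $m\gg0$. So it generates $\Gamma$, and $\epsilon$ lies in the interior $C^\circ$ of the cone it spans. By \cite[Theorem 1.6]{KK}, almost all lattice points of a pointed closed convex cone in $C^\circ\cup\{0\}$ belong to $\Sigma$.

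Thus a nonzero $\gamma\in\Gamma$ lies in $C^\circ$ if and only if $\fg_{\delta+m\gamma}w=0$ for each $\delta$ and $m\gg0$. The vectors with this property form a submodule, so $C^\circ$ does not depend on $w$. Also $C^\circ\ne\Gamma_\R$, for otherwise $\Sigma=\Gamma$ and $\fg w=0$. Put $\nu(\gamma)=\sup\{c\mid\gamma-c\epsilon\in C^\circ\}$. Then $C^\circ=\{\nu>0\}$, and (a) holds.

For (b), choose $\tau=m\epsilon$ with $\fg_{\tau+\beta}w=0$ for all $\beta\in\Delta+\Delta+\Delta$. Suppose that one real root vector of degree $\gamma$ kills $w$. Two brackets with $\fg_\tau$ show that all those of degree $\gamma+2\tau$ do. By (i) and (ii), $\gamma+4\tau\in\Sigma$. So $\nu(\gamma)\ge-4m$.
\end{proof}

\subsection{A consequence of Garland's identities}
Let $a,y$ be monomials with $\deg y\ne0$, and let $i\ne j$. For $m\ge0$ put
\[
e(m)=E_{ij}y^ma,\qquad f(m)=E_{ji}a^{-1}y^m,\qquad h(m)=[e(m),f(0)].
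\]
These satisfy the relations of $\fsl_2\ot\C[y]$. Put
\[
G(u)=\sum_{m\geq0}G_mu^m=\exp\Big(-\sum_{m\ge1}h(m)u^m/m\Big).
\]
Garland's identities (\cite{G}; see also \cite{CP}) say that, modulo $\sum_{k\le m}\U(\fg)e(k)$,
\begin{equation}\label{garland}
\frac{e(1)^mf(0)^m}{m!\,m!}\equiv(-1)^mG_m,\qquad
\frac{e(1)^mf(0)^{m+1}}{m!\,(m+1)!}\equiv(-1)^m\sum_{k=0}^mf(k)G_{m-k}.
\end{equation}

\begin{lem}\label{propagate}
Suppose that $f(0)^{d+1}v=0$ and that $e(m)v=0$ for $0\le m\le d+1$. Then $e(m)v=0$ for all $m\ge0$. Moreover, if $z$ is a monomial and $(E_{ij}y^mz)v=0$ for $0\le m\le d+1$, then this holds for all $m\ge0$.
\end{lem}
\begin{proof}
We have $[h(m),E_{ij}z]=(1+\kappa^m)E_{ij}y^mz$, where $za^{-1}ya=\kappa yz$. Put $c_m=1+\kappa+\dots+\kappa^m$. Then
\begin{equation}\label{conj}
G(u)\sum_{m\ge0}c_mu^m(E_{ij}y^mz)v=(E_{ij}z)G(u)v.
\end{equation}
Assume that $e(m)v=0$ for $m\le M$, where $M\ge d+1$. By \eqref{garland}, $G_mv=0$ for $d<m\le M$. If $(E_{ij}y^mz)v=0$ for $m\le d$, then the left side of \eqref{conj} is divisible by $u^{d+1}$. The right side has no terms of degrees $d+1,\dots,M$. Hence $c_m(E_{ij}y^mz)v=0$ for $m\le M$.

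For $z=ya$ we have $c_m=m+1$, so $e(M+1)v=0$. Induction on $M$ gives the first claim. For the second, apply the same conclusion to $z$ and to $yz$, and note that $c_{m-1}$ and $c_m$ never both vanish.
\end{proof}

\subsection{Rationality of the slopes}
\begin{prp}\label{slope}
There are a homomorphism $\mu:\Gamma\to\Z$ with $\mu(\epsilon)>0$, and a basis $\zeta,\eta_1,\dots,\eta_n$ of $\Gamma$ with $\mu(\zeta)=1$ and $\mu(\eta_k)=0$, such that $\nu\le\mu/\mu(\epsilon)$, with equality on the cone spanned by this basis.
\end{prp}
\begin{proof}
Let $\gamma\in\Gamma\setminus\{0\}$ satisfy $\nu(\gamma)>-1/(2\ell+1)$. Then $\nu(\epsilon+m\gamma)>0$ for $0\le m\le2\ell+1$. By Lemmas \ref{nu}(a) and \ref{engel}(b), some weight vector $v\ne0$ is killed by all real root vectors of these degrees.

Take $a=t^\epsilon$ and $y=t^\gamma$. Both $\ell\pm(E_{ii}-E_{jj})$ act on $v$ by nonnegative integers, so $f(0)^{2\ell+1}v=0$. Lemma \ref{propagate} gives $e(m)v=0$ for all $m$. By Lemma \ref{nu}(b), $\nu(\gamma)\ge0$. So $\nu(\Gamma)$ misses the interval $(-1/(2\ell+1),0)$. Since $\nu(k\gamma+m\epsilon)=k\nu(\gamma)+m$ for $k\in\N$, every element of $\nu(\Gamma)$ is rational with denominator at most $2\ell+1$.

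Next we find an open cone on which $\nu$ is linear (cf. \cite{dlS}). For $\eta,\delta\in\Gamma$, the sequence $\nu(\delta+m\eta)-m\nu(\eta)$ is nondecreasing, is at most $-\nu(-\delta)$, and has bounded denominators. So it is eventually equal to a constant $\nu_\eta(\delta)$. The function $\nu_\eta\ge\nu$ is again superadditive and homogeneous, with bounded denominators. It is additive in the direction $\eta$, and in each direction in which $\nu$ was additive.

Repeating this along a basis of $\Gamma$ gives a rational linear form $\mu'\ge\nu$. Unwinding the limits gives $\eta\in\Gamma$ with $\nu=\mu'$ on $\eta+\Delta$. The set $\{\nu=\mu'\}$ is therefore a convex cone with nonempty interior $O$. Also $\mu'(\epsilon)=1$, so $O+\R\epsilon=O$. Let $\mu$ be the primitive integral positive multiple of $\mu'$. The nonempty open cone $O\cap\ker\mu_\R$ contains a basis $\eta_1,\dots,\eta_n$ of $\ker\mu$. Adding a large multiple of $\eta_1$ to any $\zeta$ with $\mu(\zeta)=1$ puts it in $O$.
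\end{proof}

\section{Eigenvectors along a slope}
Fix $\mu,\zeta,\eta_k$ as in Proposition \ref{slope}, and use the notation of Section \ref{ptQ} with $s=t^\zeta$. We first prove that $B$ is rational. We then find a vector that plays the role of a highest weight vector.

\subsection{The space $\Omega$}
Let $B^+\subset B$ be spanned by the monomials with degrees in $\sum_k\N\eta_k$. Put
\[
\Omega=\{v\in W\mid e_p(B^+)v=0\text{ for all }p\}.
\]
Fix an integer $d$ at least as large as the absolute value of the scalar $\bk_\zeta$.

\begin{lem}\label{omega}
\textup{(a)} $\Omega\ne0$, and $f_p(1)^{d+1}\Omega=0$ for all $p$.

\textup{(b)} If $b\in B$ is a monomial, no nonzero vector is killed by $f_1(b),\dots,f_N(b)$.
\end{lem}
\begin{proof}
(a) We have $\sum_{p=1}^N[e_p(1),f_p(1)]=\bk_\zeta$. So $f_p(1)^{d+1}$ kills every weight vector that is killed by all the $e_{p'}(1)$.

Consider the finitely many elements $e_p(t^\beta)$ with $1\le p\le N$ and $\beta=\sum m_k\eta_k$, $0\le m_k\le d+1$. A nonzero bracket of length $L$ in them has degree $j\zeta+\sum a_k\eta_k$, where $|j-L/N|\le1$ and $0\le a_k\le(d+1)L$. By Proposition \ref{slope} and Lemma \ref{nu}(a), long brackets kill any given vector. So these elements kill a weight vector $v\ne0$. Applying Lemma \ref{propagate} with $y=t^{\eta_1},\dots,t^{\eta_n}$ in turn gives $v\in\Omega$.

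(b) Such a vector would be killed by $E_{N1}a'$ and $E_{1N}a$, where $a'=b^{N-1}$ and $a=s^{-1}b$. It would then be killed by $E_{1N}aa'a$. Iterating gives real root vectors of arbitrarily negative $\mu$-degree that kill it. This contradicts Lemma \ref{nu}(b), since $\nu\le\mu/\mu(\epsilon)$.
\end{proof}

Call a monomial $y$ \emph{regular} if $\deg y=\sum m_k\eta_k$ with all $m_k>0$, and no positive power of $y$ is central in $A$. For such $y$, the elements
\[
h_p(m)=\CE_{p,p}(y^m)-\CE_{p+1,p+1}(y^m)\qquad(p\in\Z,\ m\ge1)
\]
generate a commutative algebra $\CS=\CS(y)$ that preserves $\Omega$. Let $G_p(u)$ be the series $G(u)$ formed from the $h_p(m)$. By \eqref{garland}, it acts on $\Omega$ as a polynomial of degree at most $d$. Put $\wt G_p(Y)=Y^dG_p(1/Y)$. With its coefficients acting first, \eqref{garland} also gives
\begin{equation}\label{frel}
f_p(\wt G_p(y))=0\quad\text{on }\Omega.
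\end{equation}

The algebra $\CS$ acts on $\Omega$ through a finitely generated quotient. So every nonzero $\CS$-submodule of $\Omega$ contains a vector $w$ with prime annihilator. Given such a $w$, let $\lambda:\CS\to R=\CS/\operatorname{Ann}w$ be the quotient map, and let $\F$ be an algebraic closure of the fraction field of $R$. Factoring $\lambda(G_p(u))$ over $\F$ gives
\begin{equation}\label{weight}
\lambda(h_p(m))=\sum_{c\in\F^\times}\lambda(p,c)c^m,\qquad\lambda(p,c)\in\N.
\end{equation}

\begin{prp}\label{PI}
The quantum torus $B$ is rational.
\end{prp}
\begin{proof}
Otherwise there are a regular $y$ and a monomial $b\in B$ with $by=\kappa_0yb$, where $\kappa_0$ has infinite order. Choose $w$ as above. Fix $p$ and $k\ne0$, and put $\kappa=\kappa_0^k$. For large $m$, the operators $D_m=\CE_{p,p}(y^mb^k)$ preserve $\Omega$, and
\[
[h_p(j),D_m]=(1-\kappa^j)D_{m+j}=-[h_{p-1}(j),D_m].
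\]
Let $Y$ be the shift on the sequence $D=(D_m)$. On $\Omega$ we get
\begin{align*}
(1-\kappa uY)G_p(u)D&=(1-uY)DG_p(u),\\
(1-uY)G_{p-1}(u)D&=(1-\kappa uY)DG_{p-1}(u).
\end{align*}
These are polynomial identities in $u$. Substitute $u=1/(\kappa Y)$ in the first and $u=1/Y$ in the second, and clear denominators. We find that $Y\wt G_p(\kappa Y)$ and $Y\wt G_{p-1}(Y)$ kill $D$, with their coefficients acting on the right.

For large $|k|$, the images of these two polynomials in $R[Y]$ have no common nonzero root in $\F$. So the ideal they generate contains some $rY^j$ with $0\ne r\in R$. Hence $D_mrw=0$ for $m\gg0$. We may use one $r$ for $\pm k$ and for all $1\le p\le N$. Now
\[
[\CE_{p,p}(y^mb^k),\CE_{p,p}(y^{m'}b^{-k})]=(\kappa^{m'}-\kappa^{-m})\CE_{p,p}(y^{m+m'}).
\]
So $\lambda(h_p(m))=0$ for $m\gg0$, and all $\lambda(p,c)$ vanish by \eqref{weight}. Then \eqref{frel} gives $f_p(y^d)w=0$ for all $p$, contrary to Lemma \ref{omega}(b).
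\end{proof}

Let $Z$ be the centre of $B$. Since $A$ is irrational, we can choose regular monomials $y_1,\dots,y_n\in Z$ with linearly independent degrees, such that some homomorphism $\C^\times\to\Q$ is positive on every $\sigma(y_k)/y_k$. The algebras $\CS(y_k)$ then commute with one another. Write $\wt G_p^k$ for the polynomial $\wt G_p$ attached to $y_k$.

Let $y$ be one of the $y_k$, and put $\sigma(y)=q_0y$. For a monomial $b\in B$ and $m\gg0$, no element $by^my_k^j$ with $j\ge0$ is central in $A$. So $\CE_{p,p}(by^m)$ commutes with $\CS(y_k)$, and it preserves $\Omega$. Bracketing it with \eqref{frel} gives
\begin{equation}\label{frel2}
f_p\big(b\,\wt G_p^k(y_k)\,y^m\big)=0\quad\text{on }\Omega\qquad(m\gg0).
\end{equation}

\subsection{Strings}
A \emph{string} is a linear map $X:Z\to\fg$ of the form
\[
X(z)=\CE_{p,p'}(bz)\qquad\text{or}\qquad X(z)=[\CE_{p,p'}(bz),\CE_{p',p}(b')],
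\]
where $p\ne p'$ and $b,b'\in B$. Strings of the first kind are called \emph{off-diagonal}, and \emph{positive} if $p<p'$. By \eqref{mult}, the bracket of a string with a fixed $\CE_{r,r'}(b'')$, $r\ne r'$, is a sum of strings.

Let $R$ be a commutative algebra and $\phi$ a vector in a $\fg\ot R$-module. Define an ideal of $Z\ot R$ by
\[
J(X,\phi)=\{a\mid\text{for each }z\in Z,\ X(azy^m)\phi=0\text{ for }m\gg0\}.
\]

\begin{lem}\label{strings}
Let $I\subset Z\ot R$ be an ideal. Suppose that for $1\le p\le N$, $b\in B$ and $a\in I$, we have $e_p(by^m)\phi=f_p(bay^m)\phi=0$ for $m\gg0$. Then $J(X,\phi)=Z\ot R$ for every positive string $X$. For every string $X$ and every $\phi'\in\U(\fg)\phi$, the ideal $J(X,\phi')$ contains a finite product of ideals $\sigma^j(I)$.
\end{lem}
\begin{proof}
Let $p'$ lie strictly between $p$ and $p''$. For $a,a'\in Z\ot R$, the bracket $[\CE_{p,p'}(ba),\CE_{p',p''}(a')]$ equals $\CE_{p,p''}(baa')$, with one extra term when $p''-p=jN$. Replacing $(a,a')$ by $(ay,a'y^{-1})$ multiplies only the extra term, and does so by $q_0^{-j}\ne1$. So $\CE_{p,p''}(baa')$ is a linear combination of two such brackets. Induction on $|p-p''|$ proves the claims for $\phi$ and off-diagonal strings.

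For strings of the second kind, use
\begin{equation}\label{move}
[\CE_{p,p'}(bzz'y^m),\CE_{p',p}(b')]=[\CE_{p,p'}(bzy^m),\CE_{p',p}(b'z')]\qquad(m\gg0).
\end{equation}
This holds because the central terms vanish for large $m$. Finally, the vectors $\phi'$ with the stated property form a submodule, since brackets of strings with generators of $\fg$ are sums of strings.
\end{proof}

Write $\fg=\fn_-\oplus\fg^0\oplus\fn_+$, where $\fn_+$ and $\fn_-$ are spanned by the $\CE_{p,p'}(B)$ with $p<p'$ and $p>p'$ respectively, and $\fg^0$ is the part of degree $p'-p=0$. The proof also shows that the $f_p(B)$ generate $\fn_-$.

\subsection{Existence of eigenvectors}
\begin{prp}\label{eigen}
The space $\Omega$ contains a common eigenvector of $\CS(y_1),\dots,\CS(y_n)$.
\end{prp}
\begin{proof}
Let $y$ be one of the $y_k$, and let $w\in\Omega$ have prime annihilator in $\CS=\CS(y)$. It suffices to prove that $R=\C$. Let $\CS_M$ be the subalgebra generated by the $h_p(m)$ with $m\ge M$.

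\emph{Step 1: $\lambda(\CS_M)$ and $R$ have the same fraction field.} By \eqref{weight}, the series $\sum_{m\ge M}\lambda(h_p(m))u^m$ is rational. Its reduced denominator is $\prod_{\lambda(p,c)\ne0}(1-cu)$, and this is defined over the field generated by the coefficients of the series. The corresponding recurrence holds for all $m\ge1$ and can be run backwards.

\emph{Step 2: a finite $R$-algebra.} Let $\varphi=f_{p_1}(b_1)\cdots f_{p_l}(b_l)\varphi_+$, with $\varphi_+\in\U(\fg^0+\fn_+)$. Such elements span $\U(\fg)$. Define
\[
\Phi:R[Y_1,\dots,Y_l]\to W,\qquad rY_1^{m_1}\cdots Y_l^{m_l}\mapsto f_{p_1}(b_1y^{m_1})\cdots f_{p_l}(b_ly^{m_l})\varphi_+rw .
\]
Let $\iota$ be the inclusion $Rw\to W$, viewed in the $\fg\ot R$-module $\operatorname{Hom}_\C(Rw,W)$. By \eqref{frel2}, Lemma \ref{strings} applies to $\iota$, with $I$ generated by $\prod_{p=1}^N\wt G_p(y)$. Apply it to the factors from right to left. At each stage, the vectors obtained span a finitely generated $R$-module. So $\Phi$ factors through
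\[
T=R[Y_1,\dots,Y_l]/(P(Y_1),\dots,P(Y_l))
\]
for some monic $P\in R[Y]$, and we may assume $P(0)=0$.

For $m\gg0$, $h_p(m)$ commutes with a given element of $\fg^0$. Its bracket with an element of $\fn_+$ is a sum of positive strings evaluated at $y^m$. By Lemma \ref{strings}, these kill any given vector of $\U(\fg^0+\fn_+)\iota$ for $m\gg0$. So for large $M$, the algebra $\CS_M$ commutes with $\varphi_+$ on $Rw$. Hence $r\Phi(x)=\Phi(\theta(r)x)$ for $r\in\CS_M$, where $\theta:\CS_M\to T$ is the homomorphism with
\begin{equation}\label{theta}
\theta(h_p(m))=\lambda(h_p(m))-\sum_{k=1}^l\sum_{j\in\Z}a_{p,p_k+jN}(q_0^jY_k)^m .
\end{equation}
Here $(a_{p,p'})$ is the Cartan matrix of $\fsl_\infty$.

\emph{Step 3: if $\fq$ is a prime of $T$ other than $\fq_0=(Y_1,\dots,Y_l)$, then $\theta^{-1}(\fq)\not\subset\ker\lambda$.} Suppose the contrary. By Step 1,
\[
\trdeg R\le\trdeg\big(\CS_M/\theta^{-1}(\fq)\big)\le\trdeg T/\fq=\trdeg R/(\fq\cap R)\le\trdeg R .
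\]
So $\fq\cap R=0$ and $\theta^{-1}(\fq)=\CS_M\cap\ker\lambda$. Embed $T/\fq$ in $\F$ over $R$. The images $c_k$ of the $Y_k$ are not all zero. The resulting map $\lambda':\CS_M\to\F$ has the same kernel as $\lambda|_{\CS_M}$, and $\F$ is algebraic over both images. So $\lambda'=\tau\circ\lambda$ for some automorphism $\tau$ of $\F$ over $\C$. In the notation of \eqref{weight}, this says $\lambda'(p,\tau c)=\lambda(p,c)$.

Since $\lambda(p+N,q_0c)=\lambda(p,c)$, the following finite sum is well defined:
\[
\Var(\lambda)=\sum_{c\in\F^\times/q_0^\Z}\ \min_{x\in\R}\sum_{p\in\Z}\lambda(p,c)(p-x)^2 .
\]
As $\tau$ fixes $q_0$, we have $\Var(\lambda')=\Var(\lambda)$. On the other hand, the second difference of $(p-x)^2$ is $2$. So \eqref{theta} gives $\Var(\lambda')=\Var(\lambda)+2\,\#\{k\mid c_k\ne0\}$, a contradiction.

\emph{Step 4: conclusion.} Take $M\ge\deg P$. The annihilator of the ideal $(Y_1^M,\dots,Y_l^M)$ of $T$ is then not contained in $\fq_0$. Apply Step 3 to the finitely many minimal primes over this annihilator. We obtain $g\in\CS_M$ such that $\lambda(g)\ne0$ and $\theta(g)$ kills that ideal. The ideal contains $\theta(r)-\lambda(r)$ for all $r\in\CS_M$. Hence
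\begin{equation}\label{comm}
g(r\varphi-\varphi r)Rw=0\qquad(r\in\CS_M).
\end{equation}
Taking products of the elements $g$, we see that for every $\varphi\in\U(\fg)$ and all large $M$, some $g\in\CS_M$ with $\lambda(g)\ne0$ satisfies \eqref{comm}.

Suppose $r_0\in R\setminus\C$. By the density theorem there is $\varphi\in\U(\fg)$ with $\varphi w=0$ and $\varphi r_0w=w$. By Step 1 there are $r_1,r_2\in\CS_M$ with $\lambda(r_1)=\lambda(r_2)r_0$ and $\lambda(r_2)\ne0$. Then \eqref{comm} gives
\[
0=gr_1\varphi w=g\varphi r_1w=g\varphi r_2r_0w=gr_2\varphi r_0w=gr_2w\ne0 .
\]
So $R=\C$.
\end{proof}

\section{Classification for irrational quantum tori}
We now split off from $W$ its part of slope $\mu$, and finish the proof of Theorem \ref{main}.

\subsection{Operators attached to points}
Let $w$ be the eigenvector of Proposition \ref{eigen}, and put $y=y_1$. Let $I_p\subset Z$ be the ideal generated by the $\wt G_p^k(y_k)$, $1\le k\le n$, with coefficients evaluated on $w$. It has finite codimension, and $I_{p+N}=\sigma^{-1}(I_p)$. Let $\fm_1,\dots,\fm_g$ represent the $\sigma$-orbits of the maximal ideals containing $I=I_1\cdots I_N$. By \eqref{frel2} and Lemma \ref{strings}, for every string $X$ and every $v\in W$, the ideal $J(X,v)$ contains a finite product of ideals $\sigma^k(\fm_j)$.

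In particular, the sequence $X(zy^m)v$ eventually satisfies a linear recurrence. So for $m\gg0$ it agrees with a unique finite sum $\sum c^mm^kv_{c,k}$ with $c\in\C^\times$. Let $\bar X(z)v$ be the value of this sum at $m=0$. Then $\bar X(zy^m)v$ equals this sum for all $m\in\Z$, and $\bar X(J(X,v))v=0$. In this way we obtain operators $\bar\CE_{p,p'}(b)$ for $p\neq p'$.

Let $X(z)=\CE_{p,p'}(bz)$ and $X'(z)=\CE_{r,r'}(b'z)$ be off-diagonal strings. By \eqref{mult} and \eqref{move}, for $m\gg0$,
\[
[X(zy^m),X'(z')]=\sum_iX_i\big(z\,\sigma^{j_i}(z')\,y^m\big).
\]
Here there are at most two strings $X_i$, and $r=p'+j_iN$ or $r'=p+j_iN$. Extrapolate first in $m$, and then in the power of $y$ multiplying $z'$. This gives
\begin{equation}\label{bar}
[\bar X(z),X'(z')]=\sum_i\bar X_i\big(z\,\sigma^{j_i}(z')\big)=[\bar X(z),\bar X'(z')].
\end{equation}

For each $j$, choose a sequence $a_k\in Z$ that tends adically to $1$ at $\fm_j$ and to $0$ at all other ideals in the $g$ orbits. Put
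\[
E^j_{p,p'}(b)=\lim_k\bar\CE_{p,p'}(ba_k).
\]
The sequence is eventually constant on each vector. We have a locally finite sum
\begin{equation}\label{sum}
\bar\CE_{p,p'}(b)=\sum_j\sum_{k\in\Z}E^j_{p+kN,p'+kN}(\sigma^{-k}b).
\end{equation}
Since $\sigma^\Z$ acts freely, only terms with $j_i=0$ survive in the limit of \eqref{bar}. So operators with different $j$ commute, and for each $j$ the Steinberg relations hold:
\begin{gather*}
[E^j_{p,p'}(b),E^j_{p',p''}(b')]=E^j_{p,p''}(bb')\quad(p\ne p''),\\
[E^j_{p,p'}(b),E^j_{r,r'}(b')]=0\quad(p'\ne r,\ p\ne r').
\end{gather*}
The Lie algebra presented by these relations over an algebra $C$ is a central extension of $\fsl_\infty(C)$ by $HC_1(C)$ \cite{KL}. For $C=M_D(\C)$ it is $\fsl_\infty$.

Let $\ff=\ff_-\oplus\ff_0\oplus\ff_+$ be the Lie algebra generated by all the $E^j_{p,p'}(b)$, decomposed according to the sign of $p'-p$. Let $\mathcal C\subset\End W$ be its commutant. By \eqref{bar},
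\begin{equation}\label{diff}
\CE_{p,p'}(b)-\bar\CE_{p,p'}(b)\in\mathcal C .
\end{equation}
By \eqref{sum} and \eqref{diff}, $W$ has no proper nonzero subspace stable under both $\ff$ and $\mathcal C$.

\begin{lem}\label{isotypic}
We have $E^j_{p,p'}(\fm_jB)=0$, so $\ff$ is a quotient of $\fsl_\infty^{\oplus g}$. Moreover, $W$ contains an $\ff$-submodule $L\cong\bigotimes_jL(\Lambda^j)$, with the $\Lambda^j$ dominant integral.
\end{lem}
\begin{proof}
By Lemma \ref{strings}, $\ff_+w=0$. By \eqref{frel2}, $E^j_{p+1,p}(\fm_j^kB)w=0$ for some $k$. We can take $k=0$ unless $I_p\subset\fm_j$, which happens for only finitely many $p$. Taking brackets, we find one $k$ such that all the $E^j_{p,p'}(\fm_j^kB)$ kill $w$.

By the Jacobi identity, the ideal of $\ff$ generated by the $E^j_{p,p'}(\fm_j^{2k}B)$ lies in the subalgebra generated by the $E^j_{p,p'}(\fm_j^kB)$. So this ideal kills $w$, and hence kills $W=\mathcal C\,\U(\ff)w$. It follows that the operators with $|p|,|p'|\le M$ generate a finite-dimensional perfect subalgebra $\ff^M$ for each $M\geq1$. It also follows that the ideal $\fr$ generated by the $E^j_{p,p'}(\fm_jB)$ is nilpotent.

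The operator $E^j_{p,p\pm1}(b)$ commutes with $\CE_{p,p\pm1}(B)$, and on each vector it agrees with an element of that space. So it is locally nilpotent by Lemma \ref{engel}(c). By Lemma \ref{engel}(a), each $\ff^M$ acts locally finitely, and $\fr$ consists of locally nilpotent operators.

The algebra $\ff_0$ is spanned by the $[E^j_{p,p+1}(B),E^j_{p+1,p}(B)]$. The space $V=\U(\ff_0)w$ is killed by $\ff_+$, and by $E^j_{p+1,p}(B)$ for almost all $p$. So $\ff_0$ acts on $V$ through some $\ff_0\cap\ff^M$, and $V$ is finite-dimensional. By Engel's theorem, $\fr\cap\ff_0$ kills a nonzero $w'\in V$. We may take $w'$ to be a weight vector for the elements $[E^j_{p,p+1}(1),E^j_{p+1,p}(1)]$. Then
\[
\fr W=\mathcal C\,\U(\ff_-)(\fr\cap\ff_-)\,\U(\ff_0)w'
\]
has only weights strictly below that of $w'$. It is therefore a proper subspace stable under $\ff$ and $\mathcal C$. So $\fr=0$.

Now $V$ contains a highest weight vector for $\fsl_\infty^{\oplus g}$ whose weight has finitely many nonzero labels. By local finiteness, it generates a module $L$ as claimed.
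\end{proof}

\subsection{The classification}
\begin{thm}\label{thmQ}
In case \textup{(Q)}, every irreducible integrable restricted $\fg$-module $W$ is isomorphic to a module \eqref{tensor}.
\end{thm}
\begin{proof}
We induct on the level $\ell$, and may assume that $W$ is nontrivial. By Lemma \ref{isotypic}, $W=\mathcal CL\cong L\ot W'$, where $\ff$ acts on $L$ and $\mathcal C=\End W'$. The module $L$ is nontrivial. Otherwise $\ff=0$, so $f_p(y^m)w=0$ for $m\gg0$, contrary to Lemma \ref{omega}(b).

Let $\x_j$ be the point given by $\mu$ and $\fm_j$, and regard $L$ as the $\fg$-module $\bigotimes_jL_{\x_j}(\Lambda^j)$. Compare \eqref{eval} with \eqref{sum} and \eqref{diff}. The actions of $x\in\fg$ on $W$ and on the factor $L$ differ by an element of $\mathcal C$ when $x=\CE_{p,p'}(b)$, $p\neq p'$. These elements generate $\fg$, so the same holds for all $x$. The difference makes $W'$ a $\fg$-module, and $W\cong L\ot W'$.

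The module $W'$ is irreducible, integrable and restricted. By \eqref{level}, its level is less than $\ell$, so it has the form \eqref{tensor}. By construction, $\CE_{p,p'}(by^m)$ kills each vector of $W'$ for $m\gg0$. By \eqref{eval}, no factor of $W'$ then has slope $\mu$. So all the points occurring in $L\ot W'$ are distinct.
\end{proof}

Theorem \ref{main} follows from Proposition \ref{irred} and Theorems \ref{thmM} and \ref{thmQ}.

\section{Quasi modules, Howe duality, and tensor products}
We close with the consequences in case (Q). The first is immediate from Theorem \ref{main}.

\begin{cor}
The Lie algebra $\wh{\fsl_N}(A)$ has a nontrivial irreducible integrable restricted module if and only if there is a homomorphism $\mu:\Gamma\to\Z$ with $\mu(\epsilon)>0$ whose kernel supports a rational subtorus.
\end{cor}

Next let $A=\C_q[t_0^{\pm1},t_1^{\pm1}]$, where $q$ is not a root of unity, and let $\epsilon=\deg t_0$. A slope is a form $\mu(m_0,m_1)=rm_0+r'm_1$ with $r\ge1$ and $\gcd(r,r')=1$. We identify it with $r'/r\in\Q$. Here $B=Z=\C[y^{\pm1}]$ with $y=t_0^{-r'}t_1^r$, and $\sigma(y)=q^{\pm1}y$. So the points form the set $\Q\times(\C^\times/q^\Z)$.

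\begin{thm}
Let $\ell\in\N$. The irreducible $(\Z,\chi_q)$-equivariant quasi $L_{\wh{\fsl_\infty}}(\ell,0)$-modules, in the sense of \cite{CLTW}, are exactly the modules \eqref{tensor} with slopes $r_j'/r_j$ satisfying $\sum_jr_j|\Lambda^j|=\ell$. The second central element $\bk_{\deg t_1}$ acts by $\sum_jr_j'|\Lambda^j|$. Such a module admits an $\N$-grading if and only if all its slopes are zero.
\end{thm}
\begin{proof}
By \cite[Theorem 3.15]{CLTW}, these quasi modules are the integrable restricted $\wh{\fsl_N}(\C_q)$-modules of level $\ell$. Apply Theorem \ref{main} and \eqref{level}. Modules of slope zero are graded by the degree in $t_0$.

Suppose that some slope $\mu$ is nonzero. Then there are degrees $(m_0,m_1)$ with $m_0$ arbitrarily large and $\mu(m_0,m_1)$ arbitrarily negative. By \eqref{eval}, $E_{12}t_0^{m_0}t_1^{m_1}$ then does not kill the tensor product of the highest weight vectors. This is impossible in an $\N$-graded module.
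\end{proof}

For example, two fundamental modules of slopes $1$ and $-1$ have an irreducible tensor product with central charges $(2,0)$ that admits no $\N$-grading.

We return to an arbitrary irrational quantum torus. Let $\mathcal F=\bigoplus_{i\in\Z}L(\Lambda_i)$ be the fermionic Fock space. Frenkel's duality \cite{F,FKRW} states that
\begin{equation}\label{frenkel}
\mathcal F^{\ot m}=\bigoplus_{\xi_1\ge\dots\ge\xi_m}L(\Lambda_\xi)\ot L_{\mathrm{GL}_m}(\xi),\qquad\Lambda_\xi=\Lambda_{\xi_1}+\dots+\Lambda_{\xi_m}.
\end{equation}
Write $\mathcal F_\x$ for $\mathcal F$ with the evaluation action at $\x$. For a finite formal sum $\mathsf D=\sum m_j\x_j$ of distinct points, with $m_j\ge1$, put
\[
\mathcal F_{\mathsf D}=\bigotimes_j\mathcal F_{\x_j}^{\ot m_j},\qquad\mathrm G_{\mathsf D}=\prod_j\mathrm{GL}_{m_j}.
\]
For a dominant weight $\boldsymbol\xi=(\xi^j)$ of $\mathrm G_{\mathsf D}$, put $L_{\mathsf D}(\boldsymbol\xi)=\bigotimes_jL_{\x_j}(\Lambda_{\xi^j})$. The next theorem extends \cite[Theorems 6.5, 6.7 and 7.1]{CLTW}, which treat nullity $2$ and slope zero.

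\begin{thm}
\textup{(a)} $(\wh{\fsl_N}(A),\mathrm G_{\mathsf D})$ is a Howe dual pair on $\mathcal F_{\mathsf D}$, and
\[
\mathcal F_{\mathsf D}=\bigoplus_{\boldsymbol\xi}L_{\mathsf D}(\boldsymbol\xi)\ot L_{\mathrm G_{\mathsf D}}(\boldsymbol\xi).
\]
Every irreducible integrable restricted module occurs for exactly one pair $(\mathsf D,\boldsymbol\xi)$.

\textup{(b)} $L_{\mathsf D}(\boldsymbol\xi)\ot L_{\mathsf D'}(\boldsymbol\xi')$ is a direct sum of modules $L_{\mathsf D+\mathsf D'}(\boldsymbol\xi'')$. The multiplicity of $L_{\mathsf D+\mathsf D'}(\boldsymbol\xi'')$ equals that of $L_{\mathrm G_{\mathsf D}}(\boldsymbol\xi)\ot L_{\mathrm G_{\mathsf D'}}(\boldsymbol\xi')$ in $L_{\mathrm G_{\mathsf D+\mathsf D'}}(\boldsymbol\xi'')$.
\end{thm}
\begin{proof}
Part (a) follows from \eqref{frenkel} and Theorem \ref{main}. For (b) we use the seesaw argument of \cite{CLTW}: decompose both sides of $\mathcal F_{\mathsf D}\ot\mathcal F_{\mathsf D'}=\mathcal F_{\mathsf D+\mathsf D'}$ by (a), and compare the multiplicity spaces for $\mathrm G_{\mathsf D}\times\mathrm G_{\mathsf D'}$.
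\end{proof}

\end{document}
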